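# The exact distance from a Hölder–Zygmund function to $J_s(\mathrm{bmo})$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saksman and Soler i Gibert determined the distance from $f\in\Lambda_s(\mathbb R^n)$ to $J_s(\mathrm{bmo})$ up to a multiplicative constant. We prove that their formula is an identity, in their norm, and that the identity holds for every $s>0$ and every order of differences $r>s$. We also give polynomial bounds for the approximants and a Lipschitz selection of best approximations. The method yields exact formulas for semigroup norms, for Besov and Triebel–Lizorkin subspaces, and for the distance from a Bloch function to BMOA. The main tool is a truncation theorem that loses no constant.

## 1. Introduction

Let $n\ge1$, $s>0$, $m=\lfloor s\rfloor$ and $\Omega=\mathbb R^n\times(0,1]$. Let $\Lambda_s=B^s_{\infty,\infty}(\mathbb R^n)$ be the Hölder–Zygmund space, and $J_s(\mathrm{bmo})=(1-\Delta)^{-s/2}\mathrm{bmo}\subset\Lambda_s$. For an integer $r>s$, let $\Delta^r$ be the symmetric difference of order $r$, and put
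$$
Df(x,y)=y^{-s}\sup_{|\omega|=1}|\Delta^r_{y\omega}f(x)|.\tag{1}
$$
We use the notation
$$
[f]=\sup_\Omega Df,\qquad \|f\|=\|f\|_\infty+[f],\qquad S(f,\varepsilon)=\{z\in\Omega:Df(z)>\varepsilon\}.
$$
The symbol $\operatorname{dist}$ refers to $\|\cdot\|$. Let $d\nu=dx\,dy/y$, and write $\widehat Q=Q\times(0,\ell(Q)]$ for a cube $Q$. Define
$$
M(A)=\sup_Q\frac{\nu(A\cap\widehat Q)}{|Q|},\qquad 
\varepsilon_0(f)=\inf\{\varepsilon>0:M(S(f,\varepsilon))<\infty\},
$$
where $Q$ runs over the dyadic cubes of side at most $1$.

### Known results

The main theorem of Saksman and Soler i Gibert [SS] states that
$$
\operatorname{dist}(f,J_s(\mathrm{bmo}))\simeq\varepsilon_0(f)\tag{2}
$$
for $0<s\le1$ and $r=2$, with constants depending on $n$ and $s$. They also prove versions for wavelets and for the Poisson extension. The case $n=s=1$ is due to Nicolau and Soler i Gibert [NS]. The model for these results is Jones' estimate for the distance from a Bloch function to BMOA, published by Ghatage and Zheng [GZ].

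Dai, Saksman, Yang, Yuan and Zhang [D1] extended (2) to all $r>s>0$ and to many other subspaces, including Besov and Triebel–Lizorkin spaces. In [D2] they treated fractional heat semigroups. All these results determine the distance up to multiplicative constants. The recent preprint [C], whose full text I have not been able to consult, treats critical indices for families of convolution operators.

Exact distance formulas and the M-ideal property are known for "little-o" subspaces, such as the little Bloch and little Hölder spaces; see Perfekt [P1, P2]. To my knowledge, they have not been obtained for the subspaces considered here.

### New results

Our results hold for (1) and for many other ways of measuring smoothness.

**Definition.** A *gauge* is an expression $Df(x,y)=y^{-s}N(f(x+y\,\cdot))$, where $N$ is a seminorm on the bounded continuous functions on $\mathbb R^n$, such that:

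* **(G1)** For some $\sigma>s$, we have $N(u)\le C\sup_v|u(v)-P(v)|(1+|v|)^{-\sigma}$ for all $u$ and all polynomials $P$ of degree at most $m$.
* **(G2)** $\|f\|_\infty+\sup_\Omega Df$ is an equivalent norm on $\Lambda_s$.

The differences (1) form a gauge: (G1) is immediate and (G2) is classical [T1]. Another example is
$$
Df(x,y)=y^{-s}\big|t^r\partial_t^re^{-t(-\Delta)^{a/2}}f(x)\big|_{t=y^a},\qquad a>0,\quad ar>s.
$$
Here (G2) is the known semigroup characterization of $\Lambda_s$; see [D2]. The kernel has Fourier transform $\pm|\xi|^{ar}e^{-|\xi|^a}$. It is $O((1+|v|)^{-n-ar})$ and its moments of order at most $m$ vanish, which gives (G1). The case $a=1$, $r=2$ is the Poisson gauge of [SS].

From now on $D$ is any gauge, and $[f]$, $\|f\|$, $S(f,\varepsilon)$ and $\varepsilon_0(f)$ are defined from it. Constants may depend on $n$, $s$ and $D$.

**Theorem 1.** For every $f\in\Lambda_s$,
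$$
\boxed{\ \operatorname{dist}(f,J_s(\mathrm{bmo}))=\inf_{g\in J_s(\mathrm{bmo})}[f-g]=\varepsilon_0(f).\ }
$$
Moreover, there are constants $C,K$ with the following property. If $\|f\|\le1$, $\varepsilon>0$, $M(S(f,\varepsilon))<\infty$ and $0<\delta\le\frac12$, then some $g\in J_s(\mathrm{bmo})$ satisfies
$$
\|f-g\|_\infty\le\delta,\quad [f-g]\le\varepsilon+\delta,\quad 
\|g\|_{J_s(\mathrm{bmo})}^2\le C\Big(\delta^{-K}M(S(f,\varepsilon))+\log\frac1\delta\Big).\tag{3}
$$

Thus both constants in (2) equal $1$, in every dimension.

The approximants in [SS] are obtained by deleting wavelet coefficients, and passing from differences to coefficients and back costs a constant. We avoid this loss by a different construction. Let $\rho$ be the hyperbolic distance of the upper half-space. For $\theta>0$ put
$$
D_\theta f(x,y)=\begin{cases}Df(x,y),&y<1,\\ \max\{Df(x,1),\theta|f(x)|\},&y=1,\end{cases}
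$$
and let $\|f\|_*=\sup_\Omega D_1f=\max\{\|f\|_\infty,[f]\}$.

**Theorem 2 (exact truncation).** There are $c,C>0$ such that, for every $f\in\Lambda_s$ and $\varepsilon>0$, some $h\in\Lambda_s$ satisfies
$$
\|h\|_*\le\varepsilon,\qquad D_1(f-h)(z)\le C\sup_{w\in\Omega}e^{-c\rho(z,w)}\big(D_1f(w)-\varepsilon\big)_+\quad(z\in\Omega).
$$

For $0<p,q<\infty$ and $\Omega_j=\mathbb R^n\times(2^{-j-1},2^{-j}]$, set
$$
\gamma_F(A)=\int_{\mathbb R^n}\Big(\int_0^1\mathbf 1_A(x,y)\frac{dy}y\Big)^{p/q}dx,\qquad 
\gamma_B(A)=\sum_{j\ge0}\nu(A\cap\Omega_j)^{q/p}.
$$

**Theorem 3.** (a) For $X\in\{F,B\}$ and every $f\in\Lambda_s$,
$$
\operatorname{dist}(f,X^s_{p,q}\cap\Lambda_s)=\limsup_{|x|\to\infty}|f(x)|+\inf\{\varepsilon>0:\gamma_X(S(f,\varepsilon))<\infty\}.
$$

(b) Let $Y$ be the closure in $\Lambda_s$ of $J_s(\mathrm{bmo})$ or of $X^s_{p,q}\cap\Lambda_s$. Then $Y$ is an M-ideal in $(\Lambda_s,\|\cdot\|_*)$, and there is a Lipschitz map $\Pi:\Lambda_s\to Y$ with
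$$
\|f-\Pi f\|_*=\inf_{g\in Y}\|f-g\|_*.
$$
For the closure of $J_s(\mathrm{bmo})$, this value equals $\varepsilon_0(f)$, and $\Pi$ cannot be chosen linear.

The maximum norm is needed in (b). By Theorem 1, a positive distance to the closure of $J_s(\mathrm{bmo})$ is never attained in the sum norm $\|\cdot\|$.

Finally, give the Bloch space $\mathcal B$ the norm $|f(0)|+\sup_{\mathbb D}(1-|z|^2)|f'(z)|$. Let $\varepsilon_{\mathcal B}(f)$ be the infimum of those $\varepsilon>0$ for which
$$
\mathbf 1_{\{(1-|z|^2)|f'(z)|>\varepsilon\}}\,\frac{dA(z)}{1-|z|^2}
$$
is a Carleson measure. Jones' theorem [GZ] states that $\operatorname{dist}_{\mathcal B}(f,\mathrm{BMOA})\simeq\varepsilon_{\mathcal B}(f)$.

**Theorem 4.** For every $f\in\mathcal B$, we have $\operatorname{dist}_{\mathcal B}(f,\mathrm{BMOA})=\varepsilon_{\mathcal B}(f)$. The distance is attained in the closure of BMOA.

### Method and credit

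We multiply the wavelet coefficients by $\chi=\varepsilon/(\varepsilon+2E)$, where $E$ is a slowly varying majorant of $(Df-\varepsilon)_+$. The gauge of the resulting function is at most $\chi(\varepsilon+E)$ plus a commutator. The commutator is at most $\chi E$, and the two terms add up to exactly $\varepsilon$.

Commuting with slowly varying weights is familiar from Combes–Thomas estimates and from the inversion theorems of Jaffard and Sjöstrand. The majorant $E$ resembles Tao's frequency envelopes, and Theorem 2 is similar in spirit to Müller's sharp truncation of gradients [Mü]. The use of wavelets and hyperbolic neighbourhoods comes from [SS]; Lemmas 5(b) and 8 below are versions of lemmas there. We do not use (2).

## 2. Wavelets and localization

Fix an inhomogeneous orthonormal basis $(\psi_\lambda)$ of compactly supported wavelets, including the scaling functions. We take its regularity to be at least $m+1$, and large enough for the characterizations quoted in Section 5.

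Each index $\lambda$ has a half-open dyadic cube $Q_\lambda$, with centre $x_\lambda$ and side $t_\lambda\le1$. At most $2^n$ indices share a cube. Put
$$
z_\lambda=(x_\lambda,\tfrac34t_\lambda),\qquad a_\lambda=t_\lambda^{s+n/2}\psi_\lambda,\qquad f_\lambda=t_\lambda^{-s-n/2}\langle f,\psi_\lambda\rangle.
$$
Then $a_\lambda$ is supported in $B(x_\lambda,Ct_\lambda)$, and $|\partial^\mu a_\lambda|\le Ct_\lambda^{s-|\mu|}$ for $|\mu|\le m+1$. By the Lemarié–Meyer theorem [Me, §6.4], the map $f\mapsto(f_\lambda)$ is an isomorphism of $\Lambda_s$ onto $\ell^\infty$, with inverse $f=\sum f_\lambda a_\lambda$.

For $z=(x,y)$ and $z'=(x',y')$, we recall that $\rho(z,z')\ge|\log(y/y')|$ and
$$
e^{\rho(z,z')}\le2\cosh\rho(z,z')=\frac{|x-x'|^2+y^2+y'^2}{yy'}.\tag{4}
$$
Fix $\beta$ with $0<\beta<\min\{s,\ m+1-s,\ \sigma-s\}$.

**Lemma 5.** Let $u\in\Lambda_s$ and $z=(x,y)\in\Omega$.

(a) We have $Du(z)\le C\sup_\lambda e^{-\beta\rho(z,z_\lambda)}|u_\lambda|$. If $y=1$, the same bound holds for $|u(x)|$.

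(b) If $z'\in\Omega$ and $\rho(z,z')\le1$, then $|Du(z)-Du(z')|\le C\|u\|\rho(z,z')^\beta$.

*Proof.* Write $U(v)=y^{-s}u(x+yv)=\sum_{j\ge0}U_j(v)$, where $U_j$ collects the terms with $t_\lambda=2^{-j}$. Let $\tau_j=2^{-j}/y$, and let $P_j$ be the Taylor polynomial of $U_j$ of degree $m$ at $0$. Put $V=U-\sum_{\tau_j>1}P_j$; the sum is finite. For a given $v$, let $L=1+|v|$ and split
$$
V=\sum_{\tau_j\le L}U_j-\sum_{1<\tau_j\le L}P_j+\sum_{\tau_j>L}(U_j-P_j).\tag{5}
$$

(a) Normalize so that $|u_\lambda|\le e^{\beta\rho(z,z_\lambda)}$. Only boundedly many terms of $U_j$ have $v$ in their support, and these satisfy $|x_\lambda-x|\le y(|v|+C\tau_j)$. By (4),
$$
|\partial^\mu U_j(v)|\le C\tau_j^{s-|\mu|}\Big(\frac{(L+\tau_j)^2}{\tau_j}\Big)^\beta,\qquad|\mu|\le m+1.
$$
At $v$, the three sums in (5) are therefore bounded by constant multiples of
$$
\sum_{\tau_j\le L}\tau_j^{s-\beta}L^{2\beta},\qquad 
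\sum_{1<\tau_j\le L}\sum_{k=0}^m\tau_j^{s+\beta-k}L^k,\qquad 
\sum_{\tau_j>L}\tau_j^{s+\beta-m-1}L^{m+1}.
$$
By the choice of $\beta$, each of these geometric sums is $O(L^{s+\beta})$. Hence
$$
|V(v)|\le C(1+|v|)^{s+\beta},\tag{6}
$$
and (G1) gives $Du(z)=N(U)\le C$. If $y=1$, then $V=U$, and (6) gives $|u(x)|\le C$.

(b) Normalize so that $|u_\lambda|\le1$. Then (6) holds, and $|\partial^\mu U_j|\le C\tau_j^{s-|\mu|}$ everywhere. Write $z'=(x+yb,ay)$ and $\rho=\rho(z,z')$, so that $|a-1|+|b|\le C\rho$. Put $v'=b+av$ and $d=|v'-v|\le C\rho L$.

The increments between $v$ and $v'$ of the three sums in (5) are bounded by constant multiples of
$$
\sum_{\tau_j\le L}\tau_j^s\Big(\frac d{\tau_j}\Big)^\beta,\qquad 
d\sum_{1<\tau_j\le L}\sum_{k=1}^m\tau_j^{s+\beta-k}L^{k-1},\qquad 
d\sum_{\tau_j>L}\tau_j^{s-m-1}L^m.
$$
Each is $O(\rho^\beta L^{s+\beta})$. Together with (6), this gives
$$
|a^{-s}V(b+av)-V(v)|\le C\rho^\beta(1+|v|)^{s+\beta}.
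$$
The function inside the absolute value differs from $a^{-s}U(b+a\,\cdot)-U$ by a polynomial of degree at most $m$. Since $Du(z')=N(a^{-s}U(b+a\,\cdot))$, the claim follows from (G1). ∎

## 3. Exact truncation

Fix $\theta>0$. By Lemma 5(a) and (G2), there are $C_1,C_2\ge1$, depending also on $\theta$, such that for all $u\in\Lambda_s$,
$$
D_\theta u(z)\le C_1\sup_\lambda e^{-\beta\rho(z,z_\lambda)}|u_\lambda|,\tag{7}
$$
$$
\sup_\lambda|u_\lambda|\le C_2\sup_\Omega D_\theta u.\tag{8}
$$
For bounded $\chi:\Omega\to[0,\infty)$, let $T_\chi f=\sum\chi(z_\lambda)f_\lambda a_\lambda\in\Lambda_s$. For each $z$, the map $u\mapsto D_\theta u(z)$ is a seminorm. Applying (7) to $T_\chi f-\chi(z)f$ therefore gives
$$
D_\theta(T_\chi f)(z)\le\chi(z)D_\theta f(z)+C_1\sup_\lambda e^{-\beta\rho(z,z_\lambda)}|\chi(z_\lambda)-\chi(z)|\,|f_\lambda|.\tag{9}
$$

Set $c=\beta/(4C_1C_2)$. Call $E:\Omega\to[0,\infty)$ *slow* if $E(w)\le e^{c\rho(z,w)}E(z)$ for all $z,w$. By symmetry and the convexity of the exponential, a slow function satisfies
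$$
|E(w)-E(z)|\le(e^{c\rho(z,w)}-1)E(z)\le\frac c\beta e^{\beta\rho(z,w)}E(z).\tag{10}
$$

**Proposition 6.** Let $f\in\Lambda_s$ and $\varepsilon>0$. Suppose that $E$ is slow and $D_\theta f\le\varepsilon+E$. Put $\chi=\varepsilon/(\varepsilon+2E)$ and $h=T_\chi f$. Then:

1. $|f_\lambda|\le2C_2(\varepsilon+E(z_\lambda))$;
2. $D_\theta h\le\varepsilon$ on $\Omega$;
3. $|f_\lambda-h_\lambda|\le4C_2E(z_\lambda)$, and $D_\theta(f-h)\le4C_1C_2E$.

*Proof.* (1) The function $W=\varepsilon+E$ is slow and at least $\varepsilon$. Let $u=T_{1/W}f$ and $\kappa=\sup|u_\lambda|<\infty$. By (10),
$$
\Big|\frac1{W(z_\lambda)}-\frac1{W(z)}\Big||f_\lambda|
=|u_\lambda|\frac{|W(z_\lambda)-W(z)|}{W(z)}\le\kappa\frac c\beta e^{\beta\rho(z,z_\lambda)}.
$$
Thus (9) gives $D_\theta u\le1+\kappa/(4C_2)$. By (8), $\kappa\le C_2+\kappa/4$, so $\kappa\le2C_2$.

(2) We have the identity
$$
|\chi(w)-\chi(z)|=2\chi(z)\frac{|E(w)-E(z)|}{\varepsilon+2E(w)}.\tag{11}
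$$
By part 1 and (10),
$$
|\chi(z_\lambda)-\chi(z)|\,|f_\lambda|\le4C_2\frac c\beta e^{\beta\rho(z,z_\lambda)}\chi(z)E(z).
$$
Since $4C_1C_2c/\beta=1$, inequality (9) yields
$$
D_\theta h\le\chi(\varepsilon+E)+\chi E=\varepsilon.
$$

(3) The first bound follows from part 1, since $1-\chi=2E/(\varepsilon+2E)$. The second follows from the first and (7), because $E$ is slow and $c\le\beta$. ∎

The function
$$
E_{f,\varepsilon}(z)=\sup_{w\in\Omega}e^{-c\rho(z,w)}\big(D_\theta f(w)-\varepsilon\big)_+\tag{12}
$$
is slow by the triangle inequality, and $D_\theta f\le\varepsilon+E_{f,\varepsilon}$. Proposition 6 with this choice and $\theta=1$ **proves Theorem 2.**

## 4. A general distance formula

For $A\subset\Omega$, let $A^R=\{z\in\Omega:\rho(z,A)<R\}$. A *coarse ideal* is a nonempty family $\mathcal I$ of subsets of $\Omega$ that is closed under subsets, finite unions, and the operations $A\mapsto A^R$. Define
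$$
Y_{\mathcal I}=\big\{g\in\Lambda_s:\{z_\lambda:|g_\lambda|>\delta\}\in\mathcal I\text{ for all }\delta>0\big\}.
$$
This is a closed linear subspace of $\Lambda_s$. Put
$$
\varepsilon_{\mathcal I}(f)=\inf\{\varepsilon>0:S(f,\varepsilon)\in\mathcal I\},\qquad 
\alpha_{\mathcal I}(f)=\inf\big\{\alpha>0:\{|f|>\alpha\}\times\{1\}\in\mathcal I\big\}.
$$

**Theorem 7.** For every coarse ideal $\mathcal I$ and every $f\in\Lambda_s$,
$$
\operatorname{dist}(f,Y_{\mathcal I})=\alpha_{\mathcal I}(f)+\varepsilon_{\mathcal I}(f),\qquad 
\inf_{g\in Y_{\mathcal I}}[f-g]=\varepsilon_{\mathcal I}(f),
$$
$$
\inf_{g\in Y_{\mathcal I}}\|f-g\|_*=\max\{\alpha_{\mathcal I}(f),\varepsilon_{\mathcal I}(f)\}.
$$
The last infimum is attained at $\Pi f$, for a Lipschitz map $\Pi:\Lambda_s\to Y_{\mathcal I}$. Moreover, $Y_{\mathcal I}$ is an M-ideal in $(\Lambda_s,\|\cdot\|_*)$.

*Proof.* **Lower bounds.** Let $g\in Y_{\mathcal I}$, $\delta>0$ and $\theta=1$. By (7), for large $R$,
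$$
\{D_1g>\delta\}\subset\{z_\lambda:|g_\lambda|>\delta/C_1\}^R\in\mathcal I.\tag{13}
$$
Both $S(f,[f-g]+\delta)$ and $\{|f|>\|f-g\|_\infty+\delta\}\times\{1\}$ are contained in $\{D_1g>\delta\}$. Hence
$$
[f-g]\ge\varepsilon_{\mathcal I}(f),\qquad\|f-g\|_\infty\ge\alpha_{\mathcal I}(f).
$$

**Upper bounds.** Take any positive numbers $\varepsilon\ge\varepsilon_{\mathcal I}(f)$ and $\alpha\ge\alpha_{\mathcal I}(f)$, and let $\theta=\varepsilon/\alpha$. Then $\{D_\theta f>\varepsilon+\delta\}\in\mathcal I$ for every $\delta>0$.

Apply Proposition 6 with $E=E_{f,\varepsilon}$. It gives $h$ with $[h]\le\varepsilon$ and $\|h\|_\infty\le\alpha$. Since $D_\theta f$ is bounded, for each $\delta>0$ there is $R$ such that
$$
\{E>\delta\}\subset\{D_\theta f>\varepsilon+\delta\}^R\in\mathcal I.
$$
By Proposition 6(3), $f-h\in Y_{\mathcal I}$. This proves all three formulas.

**Best approximation.** Take $\theta=1$ and $\varepsilon=\max\{\alpha_{\mathcal I}(f),\varepsilon_{\mathcal I}(f)\}$. If $\varepsilon>0$, let $h$ be the function just constructed with $\alpha=\varepsilon$. If $\varepsilon=0$, then $f\in Y_{\mathcal I}$, and we let $h=0$. In both cases $\Pi f=f-h$ is a best approximation.

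Let $\tilde f$ be another function, with associated $\tilde\varepsilon,\tilde E,\tilde h$, and put $d=\|f-\tilde f\|_*$. Since $\varepsilon$ is a distance, $|\varepsilon-\tilde\varepsilon|\le d$. If either number vanishes, then $\|h-\tilde h\|_*\le d$.

Otherwise, (12) gives $|E-\tilde E|\le2d$. Write $H=\varepsilon+2E(z_\lambda)$ and $\tilde H=\tilde\varepsilon+2\tilde E(z_\lambda)$. Then
$$
h_\lambda-\tilde h_\lambda=(\varepsilon-\tilde\varepsilon)\frac{f_\lambda}H+\frac{\tilde\varepsilon}{\tilde H}(\tilde H-H)\frac{f_\lambda}H+\frac{\tilde\varepsilon}{\tilde H}(f_\lambda-\tilde f_\lambda).
$$
Here $|f_\lambda|/H\le2C_2$, $\tilde\varepsilon/\tilde H\le1$ and $|\tilde H-H|\le5d$. Thus $|h_\lambda-\tilde h_\lambda|\le13C_2d$, and $\Pi$ is Lipschitz.

**The M-ideal property.** We use the three-ball criterion [HWW, Theorem I.2.2]. Given $f\in\Lambda_s$ and $g_1,g_2,g_3\in Y_{\mathcal I}$, all of $\|\cdot\|_*$-norm at most $1$, and given $\delta>0$, we must find $g\in Y_{\mathcal I}$ with $\|f+g_i-g\|_*\le1+\delta$ for each $i$.

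For $0<c'\le\beta$, let
$$
\varphi(z)=\sup_we^{-c'\rho(z,w)}\max_iD_1g_i(w)\in[0,1],\qquad g=T_\varphi f.
$$
By (13), $\{\varphi>t\}\in\mathcal I$ for every $t>0$, so $g\in Y_{\mathcal I}$. Apply (9) with $\chi=1-\varphi$, and (10) with $c'$ in place of $c$. This gives
$$
D_1(f-g)\le1-\varphi+C_1C_2c'/\beta.
$$
Since $D_1g_i\le\varphi$, it suffices to take $c'$ small. ∎

## 5. Proofs of Theorems 1 and 3

**Lemma 8.** Let $A\subset\Omega$ and $0<\eta\le1\le R$. Then
$$
M(A^R)\le C_ne^{(2n+1)R}\eta^{-n-1}M(A^\eta).\tag{14}
$$
For $\gamma=\gamma_F$ or $\gamma_B$, if $\gamma(A^\eta)<\infty$ then $\gamma(A^R)<\infty$.

*Proof.* Let $B_\rho(z,R)$ denote a hyperbolic ball intersected with $\Omega$. For $z=(x_z,y_z)\in\Omega$, put $B_z=B(x_z,\eta y_z/2)$. Then
$$
\begin{aligned}
B_z\times(e^{-\eta/2}y_z,y_z]&\subset B_\rho(z,\eta),\\
B_\rho(z,R)&\subset B(x_z,e^Ry_z)\times(e^{-R}y_z,e^Ry_z).
\end{aligned}\tag{15}
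$$
Choose a maximal $2$-separated set $Z\subset A$. The balls $B_\rho(z,\eta)$, $z\in Z$, are disjoint and lie in $A^\eta$. The balls $B_\rho(z,R+2)$ cover $A^R$.

Fix a dyadic cube $Q$ of side at most $1$. Let $Z_Q$ consist of those $z\in Z$ for which $B_\rho(z,R+2)$ meets $\widehat Q$. For these $z$, the ball $B_\rho(z,\eta)$ lies in $\widehat{Q'}$, where $Q'$ is the concentric dilate of $Q$ by a factor $Ce^R$. By (15),
$$
\nu(A^R\cap\widehat Q)\le CRe^{nR}\sum_{z\in Z_Q}y_z^n\le CRe^{nR}\eta^{-n-1}\nu(A^\eta\cap\widehat{Q'}).
$$
Covering $Q'$ by dyadic cubes of side comparable to $\min\{1,\ell(Q')\}$ gives $\nu(A^\eta\cap\widehat{Q'})\le CM(A^\eta)|Q'|$. This proves (14).

In the rest of the proof, constants may depend on $R,\eta,p,q$. Let $b_j=2^{-jn}\#(Z\cap\Omega_j)$. By (15),
$$
\nu(A^R\cap\Omega_j)\le C\sum_{|i-j|\le C}b_i,\qquad b_j\le C\nu\big(A^\eta\cap(\Omega_j\cup\Omega_{j+1})\big).
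$$
This proves the claim for $\gamma_B$. Also by (15),
$$
\int_0^1\mathbf 1_{A^R}\frac{dy}y\le C\sum_{z\in Z}\mathbf 1_{CB_z},\qquad 
\sum_{z\in Z}\mathbf 1_{B_z}\le C\int_0^1\mathbf 1_{A^\eta}\frac{dy}y.
$$
Choose $k>\max\{1,q/p\}$. We have $\mathbf 1_{CB_z}\le C'(\mathcal M\mathbf 1_{B_z})^k$, where $\mathcal M$ is the Hardy–Littlewood maximal operator. By the Fefferman–Stein inequality, $\mathcal M$ is bounded on $L^{kp/q}(\ell^k)$. This proves the claim for $\gamma_F$. ∎

### The exact formulas

Let $\gamma$ be $M$, $\gamma_F$ or $\gamma_B$. Correspondingly, let $V$ be $J_s(\mathrm{bmo})$, $F^s_{p,q}\cap\Lambda_s$ or $B^s_{p,q}\cap\Lambda_s$. By Lemma 8,
$$
\mathcal I=\{A\subset\Omega:\gamma(A^1)<\infty\}
$$
is a coarse ideal, and the radius $1$ may be replaced by any positive radius. We now identify the objects in Theorem 7.

*The index $\varepsilon_{\mathcal I}$.* By Lemma 5(b), the sets $S(f,\varepsilon)$ are open in $\Omega$. Moreover, for $f\ne0$,
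$$
S(f,\varepsilon+\delta)^\eta\subset S(f,\varepsilon)\subset S(f,\varepsilon)^1,\qquad 
\eta=\min\Big\{1,\Big(\frac{\delta}{C\|f\|}\Big)^{1/\beta}\Big\}.\tag{16}
$$
Hence $\varepsilon_{\mathcal I}(f)=\inf\{\varepsilon>0:\gamma(S(f,\varepsilon))<\infty\}$.

*The index $\alpha_{\mathcal I}$.* For $\gamma=M$, the set $\mathbb R^n\times\{1\}$ belongs to $\mathcal I$, so $\alpha_{\mathcal I}(f)=0$. In the other two cases, a subset of $\mathbb R^n\times\{1\}$ belongs to $\mathcal I$ exactly when it is bounded. Thus $\alpha_{\mathcal I}(f)=\limsup_{|x|\to\infty}|f(x)|$.

*The space $Y_{\mathcal I}$.* We use the standard wavelet characterizations ([T2]; for the first, see also [SS]). The spaces $J_s(\mathrm{bmo})$, $F^s_{p,q}$ and $B^s_{p,q}$ are characterized, with equivalence of quasi-norms, by the finiteness of the respective quantities
$$
\sup_Q\Big(\frac1{|Q|}\sum_{Q_\lambda\subset Q}|g_\lambda|^2|Q_\lambda|\Big)^{1/2},\tag{17}
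$$
$$
\Big\|\Big(\sum_\lambda|g_\lambda|^q\mathbf 1_{Q_\lambda}\Big)^{1/q}\Big\|_{L^p},\qquad 
\Big(\sum_{j\ge0}\Big(\sum_{t_\lambda=2^{-j}}|g_\lambda|^p|Q_\lambda|\Big)^{q/p}\Big)^{1/q}.
$$

Let $G_\lambda=Q_\lambda\times(t_\lambda/2,t_\lambda]$. These boxes are disjoint for distinct cubes, and
$$
B_\rho(z_\lambda,\eta_0)\subset G_\lambda\subset B_\rho(z_\lambda,R_0)
$$
for fixed $0<\eta_0\le1\le R_0$. For a set $\Gamma$ of indices, the sequence $\mathbf 1_\Gamma$ has finite quasi-norm exactly when $\gamma(\bigcup_{\lambda\in\Gamma} G_\lambda)<\infty$. By Lemma 8, this holds exactly when $\{z_\lambda:\lambda\in\Gamma\}\in\mathcal I$.

The quasi-norms are monotone in $|g_\lambda|$, so $V\subset Y_{\mathcal I}$. Conversely, if $g\in Y_{\mathcal I}$, then $\sum_{|g_\lambda|>\delta}g_\lambda a_\lambda$ belongs to $V$ and lies within $C\delta$ of $g$. Thus $Y_{\mathcal I}=\overline V$.

Theorem 7 now gives the identities in Theorem 1, and all of Theorem 3 except the assertion that $\Pi$ cannot be linear.

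### The quantitative bound (3)

Take $\theta=1$. Since $\|f\|\le1$, we may assume $\varepsilon\le1$. It suffices to obtain errors $C\delta$ in place of $\delta$, and then to rescale $\delta$.

Let $S=S(f,\varepsilon+\delta)$ and
$$
E(x,y)=e^{-c\rho((x,y),S)}+y^c/\delta,
$$
where the first term is $0$ if $S$ is empty. This function is slow, and $E\ge1$ on $S$ and on $\mathbb R^n\times\{1\}$. Hence $D_1f\le\varepsilon+\delta+E$.

Proposition 6 at level $\varepsilon+\delta$ gives $h$ with $[h]\le\varepsilon+\delta$. By the formula for $\chi$, we have $|h_\lambda|\le C\delta t_\lambda^{-c}$. Since $c<s$,
$$
\|h\|_\infty\le C\delta\sum_{j\ge0}2^{-j(s-c)}\le C\delta.
$$

Define $g_\lambda=f_\lambda-h_\lambda$ when $E(z_\lambda)>2\delta$, and $g_\lambda=0$ otherwise. By Proposition 6(3), $\|f-h-g\|\le C\delta$. Therefore $\|f-g\|_\infty\le C\delta$ and $[f-g]\le\varepsilon+C\delta$.

Finally, $|g_\lambda|\le|f_\lambda|\le C_2$. If $g_\lambda\ne0$, then either $t_\lambda>\delta^{2/c}$, or $G_\lambda\subset S^R$ with $R=R_0+c^{-1}\log(1/\delta)$. By (17),
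$$
\|g\|^2_{J_s(\mathrm{bmo})}\le C\big(\log(1/\delta)+M(S^R)\big).
$$
By (14) and (16), $M(S^R)\le C\delta^{-K}M(S(f,\varepsilon))$ with $K=(2n+1)/c+(n+1)/\beta$. This completes the proof of Theorem 1. ∎

### No linear selection

Let $Y$ be the closure of $J_s(\mathrm{bmo})$. Define $\iota:\ell^\infty\to\Lambda_s$ by $(\iota b)_\lambda=b_j$ when $t_\lambda=2^{-j}$. Define $\pi:\Lambda_s\to\ell^\infty$ by letting $(\pi g)_j$ be the mean of the $g_\lambda$ with $t_\lambda=2^{-j}$ and $Q_\lambda\subset[0,1)^n$.

Both maps are bounded, and $\pi\iota$ is the identity. By (17), $\iota$ maps finitely supported sequences into $J_s(\mathrm{bmo})$, and $\pi$ maps $J_s(\mathrm{bmo})$ into $\ell^2$. Thus $\iota(c_0)\subset Y$ and $\pi(Y)\subset c_0$.

A linear $\Pi$ would be a bounded projection onto $Y$. Then $\pi\Pi\iota$ would be a bounded projection of $\ell^\infty$ onto $c_0$, which is impossible by Phillips' theorem. This completes the proof of Theorem 3. ∎

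## 6. Proof of Theorem 4

In this section $Df(z)=(1-|z|^2)|f'(z)|$, and
$$
\phi_z(u)=\frac{z-u}{1-\bar zu},\qquad \rho(z,w)=\log\frac{1+|\phi_z(w)|}{1-|\phi_z(w)|}.
$$
By Jones' theorem, the closure of BMOA is $\{g\in\mathcal B:\varepsilon_{\mathcal B}(g)=0\}$. For such $g$ and every $\delta>0$,
$$
\{Df>\|f-g\|_{\mathcal B}+\delta\}\subset\{Dg>\delta\},
$$
so $\|f-g\|_{\mathcal B}\ge\varepsilon_{\mathcal B}(f)$. It remains to assume $\varepsilon=\varepsilon_{\mathcal B}(f)>0$ and to find $h$ with $\|h\|_{\mathcal B}\le\varepsilon$ and $\varepsilon_{\mathcal B}(f-h)=0$.

**The kernel.** Let
$$
k(z,w)=\frac3\pi\frac{(1-|z|^2)(1-|w|^2)}{|1-z\bar w|^4}.
$$
The substitution $w=\phi_z(u)$ turns $k(z,w)\,dA(w)$ into $\frac3\pi(1-|u|^2)|1-\bar zu|^{-2}dA(u)$. The mean of $|1-\bar zu|^{-2}$ over $|u|=t$ is $(1-|z|^2t^2)^{-1}\le(1-t^2)^{-1}$. By dominated convergence, we can therefore fix an absolute constant $c>0$ such that, for all $z$,
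$$
\int_{\mathbb D}k(z,w)(e^{c\rho(z,w)}-1)\,dA(w)\le6\int_0^1\Big[\Big(\frac{1+t}{1-t}\Big)^c-1\Big]t\,dt\le\frac12.\tag{18}
$$

**The truncation.** Put $E(z)=\sup_we^{-c\rho(z,w)}(Df(w)-\varepsilon)_+$ and $\chi=\varepsilon/(\varepsilon+2E)$. Define an analytic function $h$ by $h(0)=0$ and
$$
h'(z)=\frac3\pi\int_{\mathbb D}\chi(w)f'(w)\frac{(1-|w|^2)^2}{(1-z\bar w)^4}\,dA(w).
$$
With $\chi$ replaced by $1$, this weighted Bergman integral reproduces $f'$. By (11), the first inequality in (10), and $Df\le\varepsilon+E$,
$$
|\chi(w)-\chi(z)|Df(w)\le2\chi(z)E(z)(e^{c\rho(z,w)}-1).
$$
Thus (18) gives
$$
(1-|z|^2)|h'(z)-\chi(z)f'(z)|\le\chi(z)E(z).
$$
Consequently
$$
Dh\le\chi(\varepsilon+2E)=\varepsilon,\qquad D(f-h)\le(1-\chi)Df+\chi E\le3E.
$$

**The Carleson condition.** Fix $\delta>0$ and let $S=\{Df>\varepsilon+\delta\}$. Then $\{D(f-h)>3\delta\}\subset S^R$ for some $R$. By Möbius invariance and Cauchy's estimates, $Df$ is uniformly continuous for $\rho$. So $S^\eta\subset\{Df>\varepsilon+\delta/2\}$ for some $0<\eta\le1$.

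Call a set $G$ *Carleson* if $\mathbf 1_G\,dA/(1-|z|^2)$ is a Carleson measure. Then $S^\eta$ is Carleson. Since $1-|\phi_a(z)|^2\simeq e^{-\rho(a,z)}$, the invariant description of Carleson measures [G, Lemma VI.3.3] says that $G$ is Carleson exactly when
$$
\sup_{a\in\mathbb D}\int_Ge^{-\rho(a,z)}\frac{dA(z)}{(1-|z|^2)^2}<\infty.
$$

Let $Z$ be a maximal $2$-separated subset of $S$. The $\eta$-balls about its points are disjoint and lie in $S^\eta$, so $\sup_a\sum_{z\in Z}e^{-\rho(a,z)}<\infty$. The $(R+2)$-balls about these points cover $S^R$, so $S^R$ is Carleson as well. Since $\delta$ was arbitrary, $\varepsilon_{\mathcal B}(f-h)=0$. ∎

## References

[C] *Critical-index characterization of distances to non-dense subspaces in Lipschitz spaces via convolution operator families*, arXiv:2612.03937.

[D1] F. Dai, E. Saksman, D. Yang, W. Yuan, Y. Zhang, *Difference and wavelet characterizations of distances from functions in Lipschitz spaces to their subspaces*, arXiv:2505.16116.

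[D2] F. Dai, E. Saksman, D. Yang, W. Yuan, Y. Zhang, *Fractional heat semigroup characterization of distances from functions in Lipschitz spaces to their subspaces*, arXiv:2508.21269.

[G] J. Garnett, *Bounded Analytic Functions*, Academic Press, 1981.

[GZ] P. Ghatage, D. Zheng, *Analytic functions of bounded mean oscillation and the Bloch space*, Integral Equations Operator Theory 17 (1993).

[HWW] P. Harmand, D. Werner, W. Werner, *M-Ideals in Banach Spaces and Banach Algebras*, Lecture Notes in Math. 1547, Springer, 1993.

[Me] Y. Meyer, *Wavelets and Operators*, Cambridge University Press, 1992.

[Mü] S. Müller, *A sharp version of Zhang's theorem on truncating sequences of gradients*, Trans. Amer. Math. Soc. 351 (1999).

[NS] A. Nicolau, O. Soler i Gibert, *Approximation in the Zygmund class*, J. London Math. Soc. 101 (2020); arXiv:1809.11126.

[P1] K.-M. Perfekt, *Duality and distance formulas in spaces defined by means of oscillation*, Ark. Mat. 51 (2013), 345–361.

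[P2] K.-M. Perfekt, *On M-ideals and o–O type spaces*, Math. Scand. 121 (2017), 151–160.

[SS] E. Saksman, O. Soler i Gibert, *Approximation in the Zygmund and Hölder classes on $\mathbb R^n$*, Canad. J. Math. 74 (2022); arXiv:2009.09752.

[T1] H. Triebel, *Theory of Function Spaces*, Birkhäuser, 1983.

[T2] H. Triebel, *Theory of Function Spaces IV*, Birkhäuser, 2020.
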